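\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}

\title[One Stabilization Suffices]{One Stabilization Suffices for Generating Tuples of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two generating $n$-tuples of a finite group need not be Nielsen equivalent. We show that they always become equivalent once the identity element is appended to each of them. This proves a conjecture of Lubotzky. In topological terms, any two free actions of a finite group on a handlebody become equivalent after a single stabilization.

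The proof uses tuples that resemble the sufficiently general tuples of Avni and Garion~\cite{AG}, defined relative to a minimal normal subgroup of an arbitrary finite group. It depends on the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nielsen Equivalence and Stabilization}
Let $G$ be a finite group, and let $d(G)$ be the least size of a generating set of $G$. A \emph{Nielsen move} on a tuple of elements of $G$ exchanges two entries, inverts an entry, or multiplies an entry on either side by another entry or its inverse. Two tuples are \emph{Nielsen equivalent}, written $\sim$, if a sequence of such moves leads from one to the other. The equivalence classes of generating $n$-tuples are the components of the extended product replacement graph $\tilde X_n(G)$. They are also the orbits of $\Aut(F_n)$ on the epimorphisms from the free group $F_n$ onto $G$. The orbits of $\Aut(F_n)\times\Aut(G)$ are called \emph{$T_n$-systems}.

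There may be many classes. For example, $(\mathbb Z/p)^n$ has $(p-1)/2$ classes of generating $n$-tuples when $p$ is an odd prime. The \emph{stabilization} of a generating tuple $t=(t_1,\dots,t_n)$ is the tuple $(t,1)=(t_1,\dots,t_n,1)$. Any two generating $n$-tuples become equivalent after $d(G)$ stabilizations \cite[Proposition 6.1]{MW}, and one may ask how many are really needed.

\subsection{Free Actions on Handlebodies}
The same question appears in topology. Consider free, orientation-preserving actions of $G$ on the orientable $3$-dimensional handlebody of genus $1+|G|(n-1)$, where $n\geq1$. Two actions are \emph{equivalent} if they are conjugate by a homeomorphism. McCullough and Wanderley \cite[Theorem 2.3]{MW} showed that the equivalence classes of actions correspond to the Nielsen classes of generating $n$-tuples. An action is stabilized by attaching a small handle to the quotient and lifting it to the handlebody. On tuples, this is the operation $t\mapsto(t,1)$.

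\subsection{The Stabilization Conjecture}
Lubotzky \cite[\S6.1]{Lu} made the following conjecture.

\begin{conj}[Lubotzky]\label{conj:main}
Let $t$ and $s$ be generating $n$-tuples of a finite group $G$. Then $(t,1)$ and $(s,1)$ lie in the same $T_{n+1}$-system.
\end{conj}

To our knowledge, the best previous results are the following.

\begin{thm}\label{thm:known}
The conjecture holds, and in fact $(t,1)\sim(s,1)$, in these cases:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \cite{Du}. $G$ is solvable.
\item \cite{Gi,Ev,BGK}. $G$ is simple.
\item \cite{CL}, see also \cite{AL}. $n>d(G)$.
\end{enumerate}
\end{thm}

The last case comes from work on the swap conjecture of Tennant and Turner~\cite{TT}, according to which one can pass from $t$ to $s$ through generating tuples by changing one entry at a time. It shows that two stabilizations are always enough. What remains is the case of generating tuples of the least possible length in a non-solvable group.

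\subsection{Main Theorem}
We prove Conjecture~\ref{conj:main} for all finite groups, and without the help of automorphisms of $G$.

\begin{thm}\label{thm:main}
If $t$ and $s$ are generating $n$-tuples of a finite group $G$, then $(t,1)$ and $(s,1)$ are Nielsen equivalent.
\end{thm}

By the correspondence described above, this has the following topological form.

\begin{cor}
Any two free, orientation-preserving actions of a finite group on a handlebody of positive genus become equivalent after one stabilization.
\end{cor}

The theorem also identifies three properties of presentations. The first two were shown to be equivalent for $n\geq2d(G)$ by Pak \cite[Proposition 2.4.1]{P}, and their relation in general is left open in \cite[\S3.2]{Lu}. The third is the subject of a question of Waldhausen, see \cite[\S2.1]{Lu}. The new case is $n=d(G)+1$.

\begin{cor}\label{cor:T}
Let $G$ be a finite group and let $n>d(G)$. The following are equivalent:
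\begin{enumerate}
\item $\tilde X_n(G)$ is connected.
\item $G$ has a single $T_n$-system.
\item The kernel of every epimorphism $F_n\to G$ contains an element of a free basis of $F_n$.
\end{enumerate}
\end{cor}

Whether these properties always hold is a separate problem, which includes Wiegold's conjecture, and we do not settle it.

Our proof has a parallel in the work of Avni and Garion~\cite{AG}, who proved that $\tilde X_n(G)$ is connected for quasi-simple groups of Lie type once $n$ is large in terms of the rank. They do not wait for a part of a tuple to generate the group. They ask only that it be \emph{sufficiently general} in the sense of Larsen and Pink~\cite{LP}, which means that it has the same invariant subspaces as the ambient group in a certain representation. They then work with such a part to modify the remaining entries, and close the gap to the whole group with the help of Gasch\"utz's lemma.

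An arbitrary finite group has no distinguished representation, and we use its action on a minimal normal subgroup $N$ instead. A tuple is sufficiently general if it induces every automorphism of $N$ that $G$ does. The main step is to show that, for moves inside $N$, such a tuple is as good as a generating one. The gain is in numbers. Only a tiny proportion of the lifts of a generating tuple of $G/N$ may generate $G$, but at least half of them are sufficiently general. This allows an induction on $|G|$.

We borrow from several sources. For abelian $N$ the argument is Dunwoody's~\cite{Du}. The use of spread two goes back to Evans~\cite{Ev}. Words that vanish outside one $\Aut$-orbit of tuples come from P.~Hall~\cite{Ha} and were applied to Nielsen moves by Gilman~\cite{Gi}. Our treatment of diagonal subgroups is in the spirit of Lucchini and Menegazzo~\cite{LM}.

\subsection{Organization}
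In Section 2 we define sufficiently general tuples, state the main step (Proposition~\ref{prop:key}), and list the results that we quote. The classification enters only through Theorems~\ref{thm:DL} and~\ref{thm:simple} and the fact that non-abelian simple groups have even order.

In Section 3 we show that, next to a sufficiently general tuple, any non-trivial element of $N$ can be exchanged for any other. In Section 4 we go in the opposite direction, and use a well chosen element of $N$ to move the other entries. Section 5 combines the two kinds of moves and completes the induction.

\section{Sufficiently General Tuples}

\subsection{Notations}
We write $y^g=g^{-1}yg$, and automorphisms act on the right. Let $F$ be the free group on $X_1,\dots,X_n$. For $w\in F$ and an $n$-tuple $u$, the value of $w$ at $u$ is $w(u)$. An $(n+1)$-tuple is written $(u,y)$, and we call $y$ its \emph{spare entry}.

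A \emph{transformation} is a finite composition of Nielsen moves on $(n+1)$-tuples. It acts bijectively on $H^{n+1}$ for every group $H$, commutes with homomorphisms, and preserves the subgroup generated by a tuple. For every $w\in F$, the maps
\[
(u,y)\mapsto(u,y\,w(u))\qquad\text{and}\qquad(u,y)\mapsto(u,y^{w(u)})
\]
are transformations.

Until the end of Subsection~\ref{ss:key}, we fix an integer $n\geq2$, a finite group $G$, a generating $n$-tuple $t$ of $G$, and a minimal normal subgroup $N$ of $G$. We put
\[
\cX=t_1N\times\dots\times t_nN,\qquad L=G/C_G(N),
\]
and let $\pi:G\to L$ be the quotient map. If $N$ is non-abelian, we identify it with $\pi(N)$. It is then the only minimal normal subgroup of $L$, and $G$ embeds in $G/N\times L$.

\subsection{Sufficiently General Tuples}

\begin{defn}
A tuple $u\in\cX$ is \emph{sufficiently general} if $\pi(u)$ generates $L$.
\end{defn}

Such a tuple need not generate $G$, since it may generate a complement to $N$. However, it acts on $N$ as $G$ does, and therefore
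\begin{equation}\label{eq:conj}
(u,z)\sim(u,z^g)\qquad\text{for all $z\in N$ and $g\in G$.}
\end{equation}
The main step of the proof is the following statement.

\begin{prop}\label{prop:key}
If $u\in\cX$ is sufficiently general and $1\neq z\in N$, then $(u,z)\sim(t,1)$.
\end{prop}

\begin{proof}[Proof for abelian $N$]
Here $N\subset C_G(N)$, so every tuple in $\cX$ is sufficiently general. By \eqref{eq:conj}, we can replace $z$ by any conjugate, multiply $u_i$ by this conjugate, and restore $z$. The conjugates of $z$ generate $N$, so $(u,z)\sim(t,z)$. Finally $(t,z)\sim(t,1)$, because $t$ generates $G$.
\end{proof}

The non-abelian case is proved in Subsection~\ref{ss:key}. The proposition is useful because of the next theorem.

\begin{thm}[Detomi--Lucchini \cite{DL}]\label{thm:DL}
Let $H$ be a finite group with a unique minimal normal subgroup $M$, and let $n\geq d(H)$. Among the $n$-tuples that generate $H$ modulo $M$, at least half generate $H$.
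\end{thm}

\begin{cor}\label{cor:half}
At least half of the tuples in $\cX$ are sufficiently general.
\end{cor}

\begin{proof}
We may assume that $N$ is non-abelian. Then $\pi$ maps $\cX$ bijectively onto the set of lifts to $L$ of a generating tuple of $L/N$. By Gasch\"utz's lemma~\cite{Gas}, all generating $n$-tuples of $L/N$ have the same number of generating lifts. Now apply Theorem~\ref{thm:DL} to $L$.
\end{proof}

\subsection{Partners in Simple Groups}
Let $T$ be a non-abelian finite simple group, regarded as a subgroup of $\Aut(T)$.

\begin{thm}\label{thm:simple}
\begin{enumerate}
\item \cite[Theorem 1]{BGH}. Suppose that $T\subset A\subset\Aut(T)$ and that $A/T$ is cyclic. For any non-trivial $a_1,a_2\in A$ there is $y\in A$ with $\langle a_1,y\rangle=\langle a_2,y\rangle=A$.
\item \cite{LM}. Every coset of $T$ in $\Aut(T)$ contains two elements of different orders.
\item The group $\Out(T)$ is solvable, and $|\Out(T)|\leq|T|/30$ (see \cite{Q} for the inequality).
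\end{enumerate}
\end{thm}

\begin{defn}
Elements $a\in\Aut(T)$ and $z\in T$ are \emph{partners} if $\langle a,z\rangle\supset T$.
\end{defn}

\begin{lem}\label{lem:partners}
\begin{enumerate}
\item Every non-trivial $a\in\Aut(T)$ has a partner in $T$.
\item Any two non-trivial elements of $T$ have a common partner in every coset $aT$.
\item If $a$ and $z$ are partners, then the elements $z^{a^j}$, $j\geq0$, generate $T$.
\item Every coset $aT$ contains an element $b$ with $\langle b\rangle\cap T\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=\langle T,a\rangle$.

(1) Choose $y$ with $\langle a,y\rangle=A$, and write $y=a^jz$ with $z\in T$. Then $\langle a,z\rangle=A$.

(2) Given $z_1$ and $z_2$, choose $y$ with $\langle z_1,y\rangle=\langle z_2,y\rangle=A$. Both $yT$ and $aT$ generate $A/T$. Hence some generator of $\langle y\rangle$ lies in $aT$, and it is a common partner.

(3) These elements generate a non-trivial subgroup of $T$ that is normalized by $\langle a,z\rangle$, and so by $T$.

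(4) If $\langle b\rangle\cap T=1$, then $b$ has order $|A/T|$. By Theorem~\ref{thm:simple}(2), this cannot hold for all $b\in aT$.
\end{proof}

\section{An Exchange Lemma}

In this section and the next, $N$ is non-abelian. If $x\in\cX$ generates $G$, then the spare entry of $(x,z)$ can be changed at will. If $x$ generates a complement to $N$, no word in $x$ has a non-trivial value in $N$. We show that the spare entry can be changed all the same, by a commutator of two transformations.

\begin{lem}\label{lem:commutator}
Let $x\in\cX$ be sufficiently general, let $z,c\in N$, and let $\varpi$ be a set of primes. If $c$ is a $\varpi$-element and $zc$ is not, then $(x,z)\sim(x,zc)$.
\end{lem}

\begin{proof}
Let $e$ be the $\varpi$-part of $|G|$, so that $(zc)^e\neq1$. Let $O\subset L^n$ be the $\Aut(L)$-orbit of $\pi(x)$. Every tuple in $O$ generates $L$.

{\bf Step 1.} {\em There is $r\in F$ such that}
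\begin{equation}\label{eq:word}
r(\pi(x))=c,\qquad r(x)^e=1,\qquad r(u)=1\ \text{ for all }u\in L^n\setminus O.
\end{equation}
For $u\in L^n$, let $R_u$ be the kernel of evaluation at $u$. If $R_u\subset R_{\pi(x)}$, then $L$ is a quotient of its subgroup $\langle u\rangle$. In that case the two kernels are equal and $u\in O$. So for $u\notin O$, evaluation at $\pi(x)$ maps $R_u$ onto a non-trivial normal subgroup of $L$, which must contain $N$.

If two normal subgroups of $F$ have images containing $N$, so does their intersection, because it contains their commutator and $[N,N]=N$. Hence some $r\in\bigcap_{u\notin O}R_u$ satisfies $r(\pi(x))=c$. Replacing $r$ by $r^j$, where $j\equiv1\pmod e$ and $j\equiv0\pmod{|G|/e}$, gives \eqref{eq:word}.

{\bf Step 2.} {\em There is a transformation $\nu$ that fixes every tuple $(u,y)$ with $y^e=1$, in any group, and takes $(\pi(x),zc)\in L^{n+1}$ to a tuple $(u',y')$ with $u'\notin O$.}

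Let $\kappa_w$ be the transformation $(u,y)\mapsto(u,y^{w(u)})$, and let $\mu_i$ be the transformation that replaces $u_i$ by $u_iy^e$. Then $\nu_{i,w}=\kappa_w^{-1}\circ\mu_i\circ\kappa_w$ fixes every tuple with $y^e=1$.

Let $K$ be the conjugacy class of $(zc)^e$ in $L$. Suppose that $u\in O$ and that $y$ is conjugate to $zc$ in $L$. Since $u$ generates $L$, a suitable $\nu_{i,w}$ multiplies $u_i$ by any prescribed element of $K$, and it replaces $y$ by a conjugate.

The set $\pi(\cX)$ contains a tuple that does not generate $L$. Indeed, by the Frattini argument, the normalizer in $L$ of a non-trivial Sylow subgroup of $N$ is a proper subgroup that meets every coset of $N$. As $K$ generates $N$, this tuple is obtained from $\pi(x)$ by a sequence of multiplications of entries by elements of $K$. Carry out this sequence by means of transformations $\nu_{i,w}$, and stop as soon as the first $n$ entries leave $O$. The composition is the required $\nu$.

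{\bf Step 3.} Let $\sigma$ be the transformation $(u,y)\mapsto(u,y\,r(u))$. We apply $\sigma$, $\nu$, $\sigma^{-1}$ and $\nu^{-1}$ to $(x,z)$, in this order, and follow the result in $G/N$ and in $L$. Writing $\bar x$ for the image of $x$ in $G/N$, we get
\[
(\bar x,1)\to(\bar x,r(\bar x))\to(\bar x,r(\bar x))\to(\bar x,1)\to(\bar x,1),
\]
because $r(\bar x)^e=1$. In $L$ we get
\[
(\pi(x),z)\to(\pi(x),zc)\to(u',y')\to(u',y')\to(\pi(x),zc),
\]
because $r(u')=1$. Since $G$ embeds in $G/N\times L$, the final tuple is $(x,zc)$.
\end{proof}

\begin{prop}\label{prop:exchange}
If $x\in\cX$ is sufficiently general, then $(x,z)\sim(x,z')$ for all non-trivial $z,z'\in N$.
\end{prop}

\begin{proof}
Write $z\approx z'$ when $(x,z)\sim(x,z')$. Fix a prime $p$ dividing $|N|$. Both the $p$-elements and the $p'$-elements generate $N$. Lemma~\ref{lem:commutator}, read in either direction, gives two rules:
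\begin{enumerate}
\item[(i)] $z\approx zc$ if $c$ is a $p$-element and one of $z$, $zc$ is not a $p$-element.
\item[(ii)] $z\approx zd$ if $d$ is a $p'$-element and $z$ is a non-trivial $p$-element.
\end{enumerate}

We claim that $z\approx zc$ whenever $c$ is a $p$-element and $z$, $zc$ are non-trivial. By (i), we may assume that $z$ and $zc$ are $p$-elements. Choose $p'$-elements $d_1,\dots,d_l$ such that $zd_1\cdots d_l$ is not a $p$-element, and put $D_j=d_1\cdots d_j$. Let $i$ be the first index for which one of $zD_i$, $zcD_i$ is not a $p$-element. The product of a non-trivial $p$-element and a $p'$-element is non-trivial, so $zD_j$ and $zcD_j$ are non-trivial $p$-elements for all $j<i$. Thus (ii) gives $z\approx zD_i$ and $zc\approx zcD_i$. Since $zcD_i=zD_i\cdot c^{D_i}$, rule (i) gives $zD_i\approx zcD_i$. This proves the claim.

Any two non-trivial $p$-elements of $N$ have conjugates in a common Sylow $p$-subgroup. By \eqref{eq:conj} and the claim, they are equivalent. Finally, write any $z\neq1$ as a product $c_1\cdots c_l$ of as few $p$-elements as possible. The partial products are non-trivial, so the claim gives $z\approx c_1$.
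\end{proof}

\section{Moving the First $n$ Entries}

\subsection{The Graph of Simple Factors}
Write $N=T_1\times\dots\times T_k$ with simple factors $T_j$, and put $T=T_1$. For $w\in F$, conjugation by $w(u)$ permutes the factors in a way that does not depend on $u\in\cX$. This defines a transitive right action of $F$ on $\{1,\dots,k\}$.

If $k=n=2$, we assume that $X_2$ acts trivially. This is harmless for Proposition~\ref{prop:key}. Indeed, one of $t_1$, $t_2$, $t_1t_2$ normalizes both factors, and the proposition is unaffected if the same Nielsen moves are applied to $t$ and to all the tuples in $\cX$.

Let $\cS$ be the Schreier graph of the action. It has an edge $(j,i)$ from $j$ to $jX_i$ for every $j\leq k$ and $i\leq n$. Paths may cross edges in either direction. A \emph{cycle} is a closed path of positive length that repeats no edge, and no vertex apart from its endpoint. Every edge lies on a cycle, so $\cS$ stays connected when one edge is deleted. For $i=1,2$, let $\gamma_i$ be the cycle through the vertex $1$ formed by edges $(j,i)$. The cycles $\gamma_1$ and $\gamma_2$ have no common edge.

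A tuple $u\in\cX$ gives the edge $(j,i)$ a \emph{label}, namely the isomorphism $T_j\to T_{jX_i}$ induced by conjugation by $u_i$. Replacing $u_i$ by $yu_i$, with $y\in T_j$, precomposes this label with conjugation by $y$ and changes no other label. Hence the labels determine $u$, and as $u$ runs over $\cX$ they vary independently, each over $|T|$ values.

Labels compose along paths. The label of a closed path at $j$ is an automorphism of $T_j$, which we call its \emph{holonomy}. If the spare entry lies in $T_j$, we can \emph{carry} it along any path starting at $j$. That is, by conjugating it successively by elements $u_i^{\pm1}$, we replace it by its image under the label of the path.

\begin{lem}\label{lem:walk}
Let $u\in\cX$, let $\gamma$ be a cycle at the vertex $j$, and let $z\in T_j$ be a partner of the holonomy of $\gamma$. If $u'\in\cX$ has the same labels as $u$ on $\gamma$, then $(u,z)\sim(u',z)$.
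\end{lem}

\begin{proof}
It is enough to change the label of one edge $f=(j',i)$ that is not on $\gamma$. Choose a path $P$ from $j$ to $j'$ that avoids $f$. Carry $z$ any number of times around $\gamma$ and then along $P$, obtaining $y\in T_{j'}$. Replace $u_i$ by $yu_i$, and carry $y$ back by the same route. Only the label of $f$ has changed, so the spare entry returns to $z$. By Lemma~\ref{lem:partners}(3), the elements $y$ that arise in this way generate $T_{j'}$. Repeating the procedure, we can give $f$ any of its labels.
\end{proof}

\subsection{Sufficiently General Tuples with Prescribed Holonomy}
Let $E\subset F$ be the stabilizer of the vertex $1$, which is the fundamental group of $\cS$. It is free of rank $m+1$, where $m=k(n-1)$. For $u\in\cX$, holonomy defines a homomorphism
\[
\rho_u:E\to\Aut(T).
\]
The induced map $\bar\rho:E\to\Out(T)$ does not depend on $u$. By varying the labels outside a spanning tree, we see that every lift of $\bar\rho$ to $\Aut(T)$ equals $\rho_u$ for some $u\in\cX$.

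Let $e_1,e_2\in E$ be the classes of $\gamma_1,\gamma_2$. So $e_i$ is the least positive power of $X_i$ in $E$. We regard $\bar\rho(e_i)$ as a coset of $T$.

\begin{lem}\label{lem:basis}
Let $E'$ be a subgroup of finite index in $F$. The least positive powers of $X_1$ and $X_2$ that lie in $E'$ belong to a common free basis of $E'$.
\end{lem}

\begin{proof}
In the Schreier graph of $E'$, these powers are represented by two cycles through the base point with no common edge. Delete one edge from each. The remaining graph is connected and contains the rest of both cycles. A basis of its fundamental group, together with the two cycles, is a basis of $E'$.
\end{proof}

\begin{prop}\label{prop:exists}
Let $a\in\bar\rho(e_1)$ and $b\in\bar\rho(e_2)$ satisfy $\langle a,b\rangle\supset T$. Then there is a sufficiently general $v\in\cX$ with $\rho_v(e_1)=a$ and $\rho_v(e_2)=b$.
\end{prop}

\begin{proof}
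By Lemma~\ref{lem:basis}, exactly $|T|^{m-1}$ lifts $\rho$ of $\bar\rho$ satisfy $\rho(e_1)=a$ and $\rho(e_2)=b$. We bound the number of those that are equal to $\rho_v$ for a tuple $v$ that is not sufficiently general.

Let $\rho=\rho_v$ be such a lift, and let $H=\langle\pi(v)\rangle$. Then $HN=L$ and $H\cap N\neq N$. Let $R\subset E$ be the kernel of the map $F\to L/N$ given by evaluation at $v$; it does not depend on $v$. The projection of $H\cap N$ to $T$ is $\rho(R)$. It is normalized by $\rho(E)\supset T$, so it is either trivial or equal to $T$.

{\bf Case 1.} $\rho(R)=1$: Here $\rho$ maps $E/R$ onto an almost simple group. Fix a chief series of $E/R$. The smallest term that is not contained in the kernel maps onto the socle $T$, and the kernel is the centralizer of the corresponding chief factor. The group $E/R$ embeds in $\Out(T)\wr S_k$, and $\Out(T)$ is solvable. Non-abelian chief factors have even order, and $2^k$ does not divide $k!$. So there are at most $k-1$ such factors, and at most $k-1$ possible kernels.

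Two lifts with the same kernel are conjugate by an element of $\Aut(T)$. This element centralizes $a$ and $b$, hence $T$, so it is trivial. Thus at most $k-1$ lifts fall under this case.

{\bf Case 2.} $\rho(R)=T$: Since $H$ permutes the simple factors transitively, $H\cap N$ projects onto each of them. By Scott's lemma~\cite{Sc}, it is a direct product of full diagonal subgroups, whose supports form an $F$-invariant partition of $\{1,\dots,k\}$. The parts have more than one element, because $H\cap N\neq N$. The stabilizer in $F$ of the part containing $1$ is therefore larger than $E$. It acts by conjugation on the corresponding diagonal subgroup, which we identify with $T$ by projection. This action extends $\rho$. In particular, $\rho$ extends to a homomorphism $\rho':E'\to\Aut(T)$, where $E'$ is a subgroup of $F$ in which $E$ is maximal.

Such a subgroup has the form $E'=\langle E,g\rangle$ and is determined by the coset $Eg\neq E$, so there are at most $k-1$ of them. Fix one. Its rank is $m'+1$, where $m'\leq m/2$. The map $E'\to\Out(T)$ induced by $\rho'$ is determined by its value at $g$, which leaves at most $|\Out(T)|$ possibilities. Fix this map too.

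Take a basis $e_1',e_2',\dots$ of $E'$ as in Lemma~\ref{lem:basis}, so that $e_i$ is a power of $e_i'$. Then $\rho'(e_1')$ commutes with $a$ and lies in a given coset of $T$, so it has at most $|C_T(a)|$ possible values. Likewise $\rho'(e_2')$ has at most $|C_T(b)|$ possible values. The two centralizers intersect trivially, so the product of their orders is at most $|T|$. Each of the other $m'-1$ basis elements has $|T|$ possible images. Hence at most $(k-1)|\Out(T)|\,|T|^{\lfloor m/2\rfloor}$ lifts fall under this case.

By Theorem~\ref{thm:simple}(3), the two cases together account for at most
\[
(k-1)\left(1+|\Out(T)|\,|T|^{\lfloor m/2\rfloor}\right)\leq\frac{k-1}{15}\,|T|^{\lfloor m/2\rfloor+1}
\]
lifts. This is zero if $k=1$. If $m\geq3$, it is less than $|T|^{m-1}$, since $k\leq m$ and $|T|\geq60$. In both situations we are done.

There remains the possibility $k=n=2$. Then $L/N$ is solvable, so Case 1 does not occur, and in Case 2 we have $E'=F$. As $X_2$ acts trivially, $E$ has the basis $e_1=X_1^2$, $e_2=X_2$, $e_3=X_1X_2X_1^{-1}$. If $\rho$ extends to $F$, then $\rho(e_3)$ has the same order as $b$. By Theorem~\ref{thm:simple}(2), we can choose $\rho(e_3)\in\bar\rho(e_3)$ of a different order.
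\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof of Proposition \ref{prop:key}}\label{ss:key}
It remains to treat non-abelian $N$. It may help to see the argument first when $N$ is simple and $n=2$. For the purpose of finding partners, view elements of $G$ as automorphisms of $N$. Fix $b\in t_2N$ that has a non-trivial inner power $b'$, and fix a partner $z_0$ of $b$.

Given a sufficiently general $(u_1,u_2)$, exchange the spare entry for a partner $z$ of $u_1$. Choose a partner $u_2'\in t_2N$ of $z$, and a common partner $a\in t_1N$ of $z$ and $b'$. Then
\[
(u_1,u_2,z)\sim(u_1,u_2',z)\sim(a,u_2',z)\sim(a,b,z)\sim(a,b,z_0)\sim(t_1,b,z_0).
\]
The fourth step uses Proposition~\ref{prop:exchange}, as $(a,b)$ is sufficiently general, and the other steps use Lemma~\ref{lem:walk}. The last tuple does not depend on the one we started from. In general, the holonomies of $\gamma_1$ and $\gamma_2$ play the roles of $u_1$ and $u_2$.

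\begin{proof}[Proof for non-abelian $N$]
For $1\neq z\in T$ and $i=1,2$, let $W_i(z)$ be the set of $u\in\cX$ for which $\rho_u(e_i)$ is a partner of $z$. Both sets are non-empty, by Lemma~\ref{lem:partners}(2).

{\bf Step 1.} {\em The tuples $(u,z)$ with $u\in W_1(z)\cup W_2(z)$ lie in a single Nielsen class $\Lambda(z)$.} Let $u\in W_1(z)$ and $u'\in W_2(z)$. Since $\gamma_1$ and $\gamma_2$ have no common edge, some $v\in\cX$ has the labels of $u$ on $\gamma_1$ and those of $u'$ on $\gamma_2$. Lemma~\ref{lem:walk} gives $(u,z)\sim(v,z)\sim(u',z)$.

{\bf Step 2.} {\em The class $\Lambda=\Lambda(z)$ does not depend on $z$.} By Lemma~\ref{lem:partners}(4) and (1), we can fix $b\in\bar\rho(e_2)$, a non-trivial $b'\in\langle b\rangle\cap T$, and a partner $z_0\in T$ of $b$. Given $z$, choose a common partner $a\in\bar\rho(e_1)$ of $z$ and $b'$. Then $\langle a,b\rangle\supset T$, so Proposition~\ref{prop:exists} gives a sufficiently general $v$ with $\rho_v(e_1)=a$ and $\rho_v(e_2)=b$. This $v$ lies in $W_1(z)\cap W_2(z_0)$, and $(v,z)\sim(v,z_0)$ by Proposition~\ref{prop:exchange}. Hence $\Lambda(z)=\Lambda(z_0)$.

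{\bf Step 3.} {\em If $u\in\cX$ is sufficiently general and $1\neq z\in N$, then $(u,z)\in\Lambda$.} The group $\rho_u(E)$ contains $T$. Since $E$ is generated by cycles joined to the base point by paths, some cycle $\gamma$ has non-trivial holonomy. Let $j$ be its initial vertex. By Proposition~\ref{prop:exchange} and Lemma~\ref{lem:partners}(1), we may assume that $z\in T_j$ is a partner of this holonomy.

A cycle contains no other cycle, so for some $i\in\{1,2\}$ there is an edge $f$ of $\gamma_i$ that is not on $\gamma$. Choose a path from $j$ to $1$ that avoids $f$. It carries $z$ to a non-trivial $z'\in T$ that does not depend on the label of $f$. As this label varies, the holonomy of $\gamma_i$ runs over the whole coset $\bar\rho(e_i)$. So by changing the label of $f$ alone, we obtain a tuple $u'\in W_i(z')$. By Lemma~\ref{lem:walk},
\[
(u,z)\sim(u',z)\sim(u',z')\in\Lambda.
\]

Finally, $t$ is sufficiently general and $(t,1)\sim(t,z)$ for every $z\in N$. By Step 3, $\Lambda$ is the class of $(t,1)$.
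\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $n=1$ we have $(t,1)\sim(t,s)\sim(1,s)\sim(s,1)$. Let $n\geq2$. We use induction on $|G|$, the trivial group being obvious.

Let $N$ be a minimal normal subgroup of $G$. Let $\Phi(t)$ be the set of generating $(n+1)$-tuples of $G$ that are congruent to $(t,1)$ modulo $N$. We claim that more than half of the tuples in $\Phi(t)$ are equivalent to $(t,1)$.

Fix $1\neq z\in N$. By Proposition~\ref{prop:key} and Corollary~\ref{cor:half}, at least half of all the tuples $(u,z)$ with $u\in\cX$ are equivalent to $(t,1)$. In particular, this holds for at least half of those that lie in $\Phi(t)$. Next, if $(u,1)\in\Phi(t)$, then $u$ generates $G$, so $(u,1)\sim(u,z)\sim(t,1)$. There is at least one tuple of this kind, namely $(t,1)$. The claim follows, and the same holds for $s$.

By induction, some transformation $\alpha$ takes the image of $(s,1)$ in $(G/N)^{n+1}$ to the image of $(t,1)$. It maps $\Phi(s)$ bijectively onto $\Phi(t)$, and it preserves Nielsen classes. Therefore more than half of the tuples in $\Phi(t)$ are equivalent to $(s,1)$. Some tuple is then equivalent to both $(s,1)$ and $(t,1)$. \qed

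\subsection{Proof of Corollary \ref{cor:T}}
Since $n>d(G)$, there are generating $n$-tuples whose last entry is $1$. By Theorem~\ref{thm:main}, they all lie in one component $C$ of $\tilde X_n(G)$. The set of these tuples is invariant under $\Aut(G)$, so $C$ is invariant too, and hence it is a $T_n$-system. Also, an epimorphism $F_n\to G$ lies in $C$ exactly when it kills an element of a free basis. Each of the three conditions thus says that $C$ is the whole graph. \qed

\begin{rem}
Theorem~\ref{thm:main} fails for infinite groups. For every $n\geq2$, Kapovich and Weidmann~\cite{KW} found hyperbolic groups with two generating $n$-tuples that are still inequivalent after $n-1$ stabilizations. The theorem shows that no such example can be detected in a finite quotient.
\end{rem}

\begin{thebibliography}{MMM}

\bibitem{AL} C. Acciarri, A. Lucchini, Graphs encoding the generating properties of a finite group, \textit{Math. Nachr.} \textbf{293} (2020), 1644--1674.

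\bibitem{AG} N. Avni, S. Garion, Connectivity of the product replacement graph of simple groups of bounded Lie rank, \textit{J. Algebra} \textbf{320} (2008), 945--960.

\bibitem{BGK} T. Breuer, R.M. Guralnick, W.M. Kantor, Probabilistic generation of finite simple groups, II, \textit{J. Algebra} \textbf{320} (2008), 443--494.

\bibitem{BGH} T.C. Burness, R.M. Guralnick, S. Harper, The spread of a finite group, \textit{Ann. of Math.} \textbf{193} (2021), 619--687.

\bibitem{CL} E. Crestani, A. Lucchini, The graph of the generating $d$-tuples of a finite soluble group and the swap conjecture, \textit{J. Algebra} \textbf{376} (2013), 79--88.

\bibitem{DL} E. Detomi, A. Lucchini, Probabilistic generation of finite groups with a unique minimal normal subgroup, \textit{J. London Math. Soc.} \textbf{87} (2013), 689--706.

\bibitem{Du} M.J. Dunwoody, Nielsen transformations, \textit{in: Computational Problems in Abstract Algebra}, Pergamon, Oxford, 1970, 45--46.

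\bibitem{Ev} M.J. Evans, $T$-systems of certain finite simple groups, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{113} (1993), 9--22.

\bibitem{Gas} W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem, \textit{Math. Nachr.} \textbf{14} (1955), 249--252.

\bibitem{Gi} R. Gilman, Finite quotients of the automorphism group of a free group, \textit{Canad. J. Math.} \textbf{29} (1977), 541--551.

\bibitem{Ha} P. Hall, The Eulerian functions of a group, \textit{Quart. J. Math.} \textbf{7} (1936), 134--151.

\bibitem{KW} I. Kapovich, R. Weidmann, Nielsen equivalence in a class of random groups, \textit{J. Topol.} \textbf{9} (2016), 502--534.

\bibitem{LP} M.J. Larsen, R. Pink, Finite subgroups of algebraic groups, \textit{J. Amer. Math. Soc.} \textbf{24} (2011), 1105--1158.

\bibitem{Lu} A. Lubotzky, Dynamics of $\Aut(F_n)$ actions on group presentations and representations, \textit{in: Geometry, Rigidity, and Group Actions}, Univ. Chicago Press, 2011, 609--643; arXiv:1109.0155.

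\bibitem{LM} A. Lucchini, F. Menegazzo, Generators for finite groups with a unique minimal normal subgroup, \textit{Rend. Sem. Mat. Univ. Padova} \textbf{98} (1997), 173--191.

\bibitem{MW} D. McCullough, M. Wanderley, Free actions on handlebodies, \textit{J. Pure Appl. Algebra} \textbf{181} (2003), 85--104.

\bibitem{P} I. Pak, What do we know about the product replacement algorithm?, \textit{in: Groups and Computation, III}, de Gruyter, Berlin, 2001, 301--347.

\bibitem{Q} M. Quick, Probabilistic generation of wreath products of non-abelian finite simple groups, \textit{Comm. Algebra} \textbf{32} (2004), 4753--4768.

\bibitem{Sc} L.L. Scott, Representations in characteristic $p$, \textit{in: The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., 1980, 319--331.

\bibitem{TT} R.F. Tennant, E.C. Turner, The swap conjecture, \textit{Rocky Mountain J. Math.} \textbf{22} (1992), 1083--1095.

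\end{thebibliography}
\end{document}
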